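# Bounded cocycles with reflexive or L-embedded coefficients are continuous coboundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renault proved that a bounded continuous cocycle of a minimal locally compact groupoid with compact metrizable unit space, with values in a second countable Hilbert bundle, is a continuous coboundary. We prove this for arbitrary minimal topological groupoids and for continuous Banach bundles with a nonmeagre set of L-embedded fibres. For reflexive fibres, the linear action need only be uniformly bounded. No compactness, metrizability or separability is assumed. As a consequence, we solve the problem of Coronel, Navas and Ponce on extending the Gottschalk–Hedlund theorem to $L^1$ spaces. We also prove a version without minimality, and show that "nonmeagre" cannot be replaced by "of full measure".

## 1. Introduction

### Setting

Banach spaces are real; complex spaces are covered by restricting scalars. Throughout, $G$ is a topological groupoid with nonempty unit space $X$ and open range and source maps $r,s$. Put $G_x=s^{-1}(x)$ and $G^x=r^{-1}(x)$. The groupoid is *minimal* if $\emptyset$ and $X$ are the only invariant open subsets of $X$.

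Let $\pi:E\to X$ be a Banach bundle in the sense of [FD, II.13]. In particular, $\pi$ is open and the norm is continuous. A *local section* is a continuous section defined on an open subset of $X$. We assume that a local section passes through every point of $E$. This is automatic if $X$ is locally compact Hausdorff or paracompact [FD, Appendix C].

The groupoid acts continuously on $E$ by linear maps $L(\gamma):E_{s(\gamma)}\to E_{r(\gamma)}$, and we always assume that
$$\|L(\gamma)\|\le\Lambda\qquad(\gamma\in G)$$
for some constant $\Lambda\ge1$. A *continuous cocycle* is a continuous map $c:G\to E$ with $c(\gamma)\in E_{r(\gamma)}$ and $c(\gamma\gamma')=c(\gamma)+L(\gamma)c(\gamma')$. The coboundary of a section $f$ is
$$\partial f(\gamma)=f(r(\gamma))-L(\gamma)f(s(\gamma)).$$

A Banach space $F$ is *L-embedded* if $F^{**}=F\oplus_1F_0$ for some subspace $F_0$. Examples are all reflexive spaces, all $L^1$ spaces, and all preduals of von Neumann algebras (see [BGM]).

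### Previous results

The theorem of Gottschalk and Hedlund [GH] treats scalar cocycles over a minimal map. Its strongest extensions to infinite-dimensional twisted coefficients that I know of are the following.

* Coronel, Navas and Ponce [CNP] consider a minimal semigroup action on a compact metric space. They show that a bounded cocycle of affine isometries of a Hilbert space has a continuous invariant section. They note that their argument adapts to separable uniformly convex spaces, and they pose the extension to $L^1$ spaces as a problem [CNP, §2].
* Renault [R] proves that bounded continuous cocycles are continuous coboundaries when $G$ is minimal and locally compact, $X$ is compact metrizable, $E$ is a second countable Hilbert bundle, and $L$ is isometric.

When $X$ is a point, there is no continuity to prove and more is known. The reflexive case follows from Ryll-Nardzewski's theorem [RN]. The L-embedded case is the theorem of Bader, Gelander and Monod [BGM].

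### New results

**Theorem A.** *Let $G$ be minimal. Assume one of the following:*

* *(a) $L$ is isometric, and $E_x$ is L-embedded for a nonmeagre set of $x\in X$;*
* *(b) $E_x$ is reflexive for a nonmeagre set of $x\in X$.*

*For a continuous cocycle $c$, the following are equivalent:*

1. *$c=\partial f$ for a bounded continuous section $f:X\to E$;*
2. *$c$ is bounded on $G_x$ for some $x\in X$;*
3. *$c$ is bounded.*

*When they hold, one can choose $f$ with $\|f\|_\infty\le\|c\|_\infty$.*

Renault's theorem is a special case of either alternative. Theorem A follows from a statement that does not require minimality.

**Theorem B.** *Let $c$ be a bounded continuous cocycle. Let $N\subset X$ have nonmeagre intersection with every nonempty invariant open set. Assume one of the following:*

* *(a) $L$ is isometric, and $E_x$ is L-embedded for all $x\in N$;*
* *(b) $c(G^x)$ is relatively weakly compact in $E_x$ for all $x\in N$.*

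*Then there are a countable intersection $X'$ of dense invariant open sets and a continuous section $f:X'\to E$ such that $c=\partial f$ on $G|_{X'}$ and $\|f\|_\infty\le\|c\|_\infty$. In case (b), one can take $f(x)\in\overline{\operatorname{conv}}\,c(G^x)$ for all $x\in X'$. If $G$ is minimal, then $X'=X$.*

Semigroup actions by non-open maps do not directly define groupoids with open range map. Since Theorem A allows non-compact unit spaces, we can treat them through a space of backward orbits. This solves the $L^1$ problem of [CNP] in its original setting.

**Theorem C.** *Let a semigroup $\Gamma$ act by continuous maps on a compact Hausdorff or completely metrizable space $X$, with every forward orbit dense. Let $I(t,x)$, for $t\in\Gamma$ and $x\in X$, be affine bijections of a Banach space $F$. Suppose that each map $x\mapsto I(t,x)v$ is continuous and that*
$$I(tt',x)=I(t,t'x)I(t',x).$$
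*Assume one of the following:*

* *(a) $F$ is L-embedded and the $I(t,x)$ are isometries;*
* *(b) $F$ is reflexive and the $I(t,x)$ are uniformly bi-Lipschitz.*

*If $\sup_t\|I(t,x_0)v_0\|<\infty$ for some $x_0,v_0$, then there is a continuous $\varphi:X\to F$ with $I(t,x)\varphi(x)=\varphi(tx)$ for all $t,x$.*

The proofs in [CNP] and [R] use uniform convexity to find a weakly continuous solution, and then separability to prove its norm continuity. We use no weak topology on the total space $E$. Instead, we take a maximal filter of invariant *open* convex subsets of $E$ and show that it is Cauchy. Within individual fibres, we borrow the separated sequences of James [J], the use of dentability by Namioka and Asplund [NA], and the Chebyshev centre computation of [BGM].

## 2. Preliminaries

Sums, convexity and convex hulls of subsets of $E$ are understood fibrewise. For $U\subset E$, write $U_x=U\cap E_x$. Put $B_\eta=\{u\in E:\|u\|<\eta\}$. If $g$ is a local section and $V\subset\operatorname{dom}g$ is open, the *tube*
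$$T(g,V,\eta)=\{u:\pi(u)\in V,\ \|u-g(\pi(u))\|<\eta\}$$
is open. The tubes with $x\in V$ form a neighbourhood base at $g(x)$.

A continuous cocycle defines the continuous affine action
$$\gamma\cdot u=L(\gamma)u+c(\gamma).$$
The equation $c=\partial f$ says that $f$ is equivariant for this action. For subsets of $E$, "invariant" refers to the affine action unless stated otherwise.

**Lemma 1.**

1. *Sums, nonzero scalar multiples and convex hulls of open subsets of $E$ are open. The interior of a convex set is convex.*
2. *Let $U\subset E$ be open, let $g$ be a local section with values in $\overline U$, and let $\eta>0$. Then $g(x)\in U+B_\eta$ on a dense open subset of $\operatorname{dom}g$.*
3. *If $C$ is open and convex and $U\subset\overline C$ is open, then $\operatorname{conv}U\subset\overline C$.*
4. *For the linear or affine action on $E$, and for the action on $X$, saturations of open sets are open. Interiors and closures of invariant sets are invariant.*
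5. *For every open $U\subset E$, there is a local section $h$ with dense domain such that $h(x)\in U$ whenever $x\in\pi(U)\cap\operatorname{dom}h$.*

*Proof.* (1) Let $u\in U_x$ and $u'\in U'_x$, with $U,U'$ open. Choose a local section $g:V\to U'$ through $u'$. Translation by $g$ is a homeomorphism of $\pi^{-1}(V)$, so $u+u'$ is interior to $U+U'$. Multiplication by a nonzero scalar is a homeomorphism. The set $\operatorname{conv}U$ is a union of sets $\lambda_1U+\dots+\lambda_mU$ with $\lambda_i>0$, so it is open. Finally, if $C$ is convex, then $\operatorname{conv}(\operatorname{int}C)$ is an open subset of $C$.

(2) The set in question is open by (1). It is dense because $T(g,V,\eta)$ meets $U$ for every nonempty open $V\subset\operatorname{dom}g$.

(3) Let $u=\sum\lambda_iu_i$ be a convex combination of points of $U_x$. Choose local sections $g_i$ through $u_i$ with values in $U$, and put $g=\sum\lambda_ig_i$. By (2) and convexity, for each $\eta>0$ we have $g(y)\in C+B_\eta$ on a dense subset of $\operatorname{dom}g$. Hence every neighbourhood of $u$ meets $C$.

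(4) Let $U\subset E$ be open, and suppose that $\gamma$ sends $v$ into $U$. There are open neighbourhoods $O$ of $\gamma$ and $W$ of $v$ such that every composable pair in $O\times W$ is sent into $U$. Then $W\cap\pi^{-1}(s(O))$ is a neighbourhood of $v$ in the saturation of $U$. In $X$, the saturation of an open set $V$ is the open set $r(s^{-1}(V))$. Invariance of interiors follows, and invariance of closures follows by taking complements.

(5) Take a maximal disjoint family of nonempty open sets, each carrying a local section with values in $U$. Its union is dense in $\pi(U)$. Glue these sections, and put $h=0$ on $X\setminus\overline{\pi(U)}$. ∎

We say that a decreasing sequence $(K_n)$ of bounded convex subsets of a Banach space $F$ has **property (W)** if every sequence $(u_n)$ with $u_n\in K_n$ has a weak cluster point in $F$.

We use the following classical dentability theorem, which is the lemma of [NA] combined with Hahn–Banach separation.

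> If $K$ is a nonempty, separable, weakly compact convex subset of $F$ and $\eta>0$, there are $\phi\in F^*$ with $\|\phi\|\le1$ and $\alpha>0$ such that the slice $\{u\in K:\phi(u)>\sup_K\phi-\alpha\}$ has diameter less than $\eta$.

**Lemma 2.** *Let $(K_n)$ have property (W), and let $\theta>0$. Neither of the following exists:*

1. *a sequence $u_n\in K_n$ such that, for all $k\geq 1$,*
$$\operatorname{dist}\big(\operatorname{conv}\{u_1,\dots,u_k\},\operatorname{conv}\{u_j:j>k\}\big)\ge\theta;$$
2. *a sequence of nonempty countable sets $A_n\subset K_n$ such that every point of $A_n$ is at distance less than $2^{1-n}$ from*
$$\operatorname{conv}\{(a+b)/2:\ a,b\in A_{n+1},\ \|a-b\|>\theta\}.$$

*Proof.* (1) By Mazur's theorem, a weak cluster point $u$ lies in the norm closure of $\operatorname{conv}\{u_j:j>k\}$ for every $k\ge0$. The case $k=0$ shows that $u$ is within $\theta/2$ of $\operatorname{conv}\{u_1,\dots,u_m\}$ for some $m$. The case $k=m$ then gives a contradiction.

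(2) Put $H_n=\operatorname{conv}A_n$ and
$$K=\{u\in F:\operatorname{dist}(u,H_n)\to0\}.$$
This set is closed, convex and separable. Each point of $H_n$ is at distance less than $2^{1-n}$ from $H_{n+1}$. Iterating and using completeness, we see that each point of $H_n$ is within $2^{2-n}$ of a point of $K$. In particular, $K\neq\emptyset$.

We have $K\subset\bigcap_n\overline{K_n}$. Thus every sequence in $K$ differs by a norm-null sequence from one whose $n$th term is in $K_n$. By (W) and the Eberlein–Šmulian theorem, $K$ is weakly compact.

Choose $\phi,\alpha$ defining a slice of $K$ of diameter less than $\theta/2$. Put $\sigma=\sup_K\phi$ and $\sigma_n=\sup_{A_n}\phi=\sup_{H_n}\phi$. We have $\sigma_n\le\sigma+2^{2-n}$, and the definition of $K$ gives $\liminf\sigma_n\ge\sigma$. So $\sigma_n\to\sigma$.

By hypothesis, there are $a_n,b_n\in A_{n+1}$ with
$$\|a_n-b_n\|>\theta,\qquad \phi\big((a_n+b_n)/2\big)>\sigma_n-2^{2-n}.$$
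Since $\phi(a_n),\phi(b_n)\le\sigma_{n+1}$, both tend to $\sigma$. Choose $a_n',b_n'\in K$ within $2^{1-n}$ of $a_n,b_n$. For large $n$ they lie in the slice, and then $\|a_n-b_n\|<\theta/2+2^{2-n}<\theta$. This is a contradiction. ∎

## 3. A criterion for an equivariant continuous section

Call $C\subset E$ **admissible** if it is open, convex and invariant, and $\pi(C)$ is dense in $X$.

**Proposition 3.** *Let $C_1\supset C_2\supset\cdots$ be bounded admissible sets. Let $N\subset X$ have nonmeagre intersection with every nonempty invariant open set, and suppose that $((C_n)_x)_n$ has property (W) for each $x\in N$.*

*Then there are a countable intersection $X'$ of dense invariant open sets and an equivariant continuous section $f:X'\to E$ with $f(x)\in\bigcap_n\overline{(C_n)_x}$ for all $x\in X'$.*

*Proof.* By Zorn's lemma, choose a maximal family $\mathcal F$ of admissible sets that contains all the $C_n$ and is closed under finite intersections. Maximality gives the following property.

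**(M)** If $D$ is open, convex and invariant, and $\pi(D\cap C)$ is dense for every $C\in\mathcal F$, then $D\in\mathcal F$.

Indeed, one can adjoin $D$ and all the sets $D\cap C$ to $\mathcal F$.

Let $Q$ be the convex hull of the saturation of $B_1$ under the linear action. It is open, convex and $L$-invariant, and $B_1\subset Q\subset B_\Lambda$. So $C+\delta Q$ is admissible whenever $C$ is admissible and $\delta>0$. Define
$$M_\delta=\operatorname{int}\bigcap_{C\in\mathcal F}\overline{C+\delta Q}.$$
By Lemma 1(1), (3) and (4), this set is open, convex and invariant.

### Step 1: $M_\delta\in\mathcal F$ for every $\delta>0$

Suppose not. By (M), there is $D_0\in\mathcal F$, which we may take inside $C_1$, such that the invariant open set
$$\Omega=X\setminus\overline{\pi(M_\delta\cap D_0)}$$
is nonempty. We first prove the following assertion.

**(∗)** If $V\subset\Omega$ is nonempty and open and $g_1,\dots,g_k:V\to D_0$ are continuous sections, there are a nonempty open $W\subset V$ and $C\in\mathcal F$ such that
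$$\operatorname{dist}\big(\operatorname{conv}\{g_1(x),\dots,g_k(x)\},C_x\big)\ge\delta/4\qquad(x\in W).$$

Here the distance to the empty set is infinite. Consider first one section $g:V\to D_0$. Its values are not in $M_\delta$, so for some $C\in\mathcal F$ the open set
$$O=T(g,V,\delta/2)\setminus\overline{C+\delta Q}$$
is nonempty. Each point of $O_x$ is at distance at least $\delta$ from $C_x$. Therefore $\operatorname{dist}(g(x),C_x)\ge\delta/2$ on the nonempty open set $\pi(O)$.

Since $D_0$ is bounded, there are finitely many convex combinations of $g_1,\dots,g_k$, with constant coefficients, whose values form a $\delta/4$-net in $\operatorname{conv}\{g_1(x),\dots,g_k(x)\}$ for every $x\in V$. Apply the one-section case to these combinations in turn, shrinking the open set each time. Intersecting the resulting members of $\mathcal F$ proves (∗).

We now construct families $\mathcal V_k$ of pairwise disjoint nonempty open subsets of $\Omega$, each with union dense in $\Omega$. Each $V\in\mathcal V_k$ carries a label $D_{k,V}\in\mathcal F$. For $k\ge1$, we also construct a continuous section $g_k$ on $\bigcup\mathcal V_k$.

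Start with $\mathcal V_0=\{\Omega\}$ and $D_{0,\Omega}=D_0$. We require each $W\in\mathcal V_{k+1}$ to lie in some $V\in\mathcal V_k$ and to satisfy
$$g_{k+1}(W)\subset D_{k+1,W}\subset D_{k,V}\cap C_{k+1},\tag{1}$$
$$\operatorname{dist}\big(\operatorname{conv}\{g_1(x),\dots,g_k(x)\},(D_{k+1,W})_x\big)\ge\delta/4\qquad(x\in W).\tag{2}$$
Condition (2) is vacuous for $k=0$.

Every nonempty open subset of $V\in\mathcal V_k$ contains a nonempty open $W$ carrying such a label and section. To see this, apply (∗) to obtain $C$, taking $C=D_0$ if $k=0$. Use the label $C\cap D_{k,V}\cap C_{k+1}$. Its projection is dense, so it contains the image of a local section on a smaller nonempty open set. A maximal disjoint family of such sets $W$ therefore gives $\mathcal V_{k+1}$, and gluing the sections gives $g_{k+1}$.

Since $N\cap\Omega$ is nonmeagre, some $x\in N$ lies in $\bigcup\mathcal V_k$ for every $k$. The sets containing $x$ are nested, and their labels are convex and decreasing. By (1) and (2), the sequence $g_k(x)\in(C_k)_x$ is of the kind excluded by Lemma 2(1). This proves Step 1.

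### Step 2: for every $\varepsilon>0$, some member of $\mathcal F$ has all fibres of diameter at most $\varepsilon$

Let $S$ be the saturation of $\{w\in E:\|w\|>\varepsilon\}$ under the linear action. It is open, and its elements have norm greater than $\theta=\varepsilon/\Lambda$. For $C\in\mathcal F$, put
$$C^\flat=\operatorname{conv}\{(u+v)/2:\ u,v\in C,\ \pi(u)=\pi(v),\ u-v\in S\}.$$
This set is convex and invariant.

It is also open. Given $u,v$ as in the definition, choose a local section $h$ through $u-v$ with values in $S$. The conditions $m\pm h(\pi(m))/2\in C$ define an open neighbourhood of $(u+v)/2$ consisting of midpoints of the same kind. Now apply Lemma 1(1).

It suffices to find $D\in\mathcal F$ with $D^\flat=\emptyset$. Consider the invariant open set
$$\Omega=\operatorname{int}\bigcap_{C\in\mathcal F}\overline{\pi(C^\flat)}.$$
We claim that $\Omega=\emptyset$. Suppose otherwise.

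For each $C\in\mathcal F$, we have
$$C^\flat\cup\pi^{-1}(X\setminus\overline\Omega)\in\mathcal F.\tag{3}$$
Indeed, this set is open, convex and invariant. Its intersection with any $D\in\mathcal F$ contains both $(C\cap D)^\flat$ and $D\cap\pi^{-1}(X\setminus\overline\Omega)$, so it has dense projection. Thus (M) applies.

Put $P_n=C_n\cap M_{2^{-n}/\Lambda}$. By Step 1, $P_n\in\mathcal F$. Applying the definition of $M_\delta$ to the set in (3) with $C=P_{n+1}$ gives
$$P_n\cap\pi^{-1}(\Omega)\subset\overline{P_{n+1}^\flat+B_{2^{-n}}}.\tag{4}$$

Let $\mathcal S_n$ be the set of continuous sections with values in $P_n$ whose domain is a dense open subset of $\Omega$. It is nonempty by Lemma 1(5).

Fix $g\in\mathcal S_n$. By (4) and Lemma 1(2), for a dense set of $x\in\operatorname{dom}g$ there are finitely many $u_i,v_i\in(P_{n+1})_x$ and convex coefficients $\lambda_i$ such that
$$\|u_i-v_i\|>\theta,\qquad \Big\|g(x)-\sum_i\lambda_i\frac{u_i+v_i}{2}\Big\|<2^{1-n}.$$
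Extend the $u_i,v_i$ to local sections. Membership in $P_{n+1}$ and these inequalities persist near $x$.

Take a maximal disjoint family of nonempty open sets on which such finite lists of sections exist. Make each list infinite by repeating its last pair, and glue. We obtain $a_i^g,b_i^g\in\mathcal S_{n+1}$, $i\ge1$, with a common domain contained in $\operatorname{dom}g$, on which
$$\|a_i^g(x)-b_i^g(x)\|>\theta,\qquad
\operatorname{dist}\Big(g(x),\operatorname{conv}\Big\{\frac{a_i^g(x)+b_i^g(x)}2:i\ge1\Big\}\Big)<2^{1-n}.\tag{5}$$

Let $\mathcal D_1$ consist of one element of $\mathcal S_1$, and define recursively
$$\mathcal D_{n+1}=\{a_i^g,b_i^g:g\in\mathcal D_n,\ i\ge1\}.$$
Only countably many sections occur, so some $x\in N\cap\Omega$ lies in all their domains. By (5), the sets $A_n=\{g(x):g\in\mathcal D_n\}\subset(C_n)_x$ contradict Lemma 2(2). Hence $\Omega=\emptyset$.

It follows that the invariant open sets $X\setminus\overline{\pi(C^\flat)}$, for $C\in\mathcal F$, have dense union. Choose a maximal disjoint family $(V_i)$ of nonempty invariant open sets such that each $V_i$ misses $\pi(D_i^\flat)$ for some $D_i\in\mathcal F$. Its union is dense, since the complement of its closure is invariant and open. By (M),
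$$D=\bigcup_i\big(D_i\cap\pi^{-1}(V_i)\big)$$
belongs to $\mathcal F$. It satisfies $D^\flat=\emptyset$, which proves Step 2.

### Step 3: construction of the section

By Step 2, there is a decreasing sequence $D_n\in\mathcal F$ with $D_n\subset C_n$ and all fibres of $D_n$ of diameter at most $1/n$. Put $X'=\bigcap_n\pi(D_n)$. For $x\in X'$, let $f(x)$ be the unique point of $\bigcap_n\overline{(D_n)_x}$. Invariance of the $D_n$ makes $f$ equivariant.

To check continuity at $x\in X'$, choose a local section $h$ through $f(x)$. Given $n$, choose a local section $g$ near $x$ with values in $D_n$. Then $\|f-g\|\le1/n$ on $X'\cap\operatorname{dom}g$, and $\|g-h\|<2/n$ near $x$. So $\|f-h\|<3/n$ on a neighbourhood of $x$ in $X'$. Since the tubes around $h$ form a neighbourhood base at $f(x)$, the section $f$ is continuous at $x$. ∎

## 4. Proofs of Theorems A and B

Let $c$ be bounded, and put $A_x=c(G^x)$. The union of the $A_x$ is the saturation of the zero section under the affine action. In particular, it is invariant and $0\in A_x$.

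### Theorem B, case (b)

Put $C_n=\operatorname{conv}(G\cdot B_{1/n})$. These sets are bounded, admissible and decreasing, and
$$(C_n)_x\subset\operatorname{conv}A_x+(B_{\Lambda/n})_x.$$
For $x\in N$, the set $\overline{\operatorname{conv}}A_x$ is weakly compact by Krein's theorem. Hence $((C_n)_x)_n$ has property (W). Proposition 3 gives the required section, with $f(x)\in\overline{\operatorname{conv}}A_x$ and therefore $\|f(x)\|\le\|c\|_\infty$. ∎

### Theorem B, case (a)

For a nonempty bounded subset $A$ of a Banach space $F$, write
$$\operatorname{rad}A=\inf_{u\in F}\sup_{a\in A}\|u-a\|.$$
The next lemma is a sequential form of the main computation in [BGM].

**Lemma 4.** *Let $F$ be L-embedded and let $A\subset F$ be nonempty and bounded. Suppose that $\limsup_k\|z_k-a\|\le\operatorname{rad}A$ for every $a\in A$. Then $(z_k)$ has a weak cluster point $z\in F$ with $\sup_{a\in A}\|z-a\|=\operatorname{rad}A$.*

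*Proof.* The sequence is bounded, so it has a weak-* cluster point $\zeta=z+z_0$ in $F^{**}=F\oplus_1F_0$. Then
$$\operatorname{rad}A\ge\sup_{a\in A}\|\zeta-a\|=\sup_{a\in A}\|z-a\|+\|z_0\|\ge\operatorname{rad}A+\|z_0\|.$$
Thus $z_0=0$, and the conclusion follows. ∎

For $u\in E_x$, put $\rho(u)=\sup_{a\in A_x}\|u-a\|$. Since $L$ is isometric, $\rho$ is invariant. It is convex and $1$-Lipschitz on each fibre, and
$$\|u\|\le\rho(u)\le\|u\|+\|c\|_\infty.$$

The function $\rho$ need not be continuous on $E$, so we introduce a local version of the radius:
$$U_t=\operatorname{int}\{u\in E:\rho(u)\le t\},\qquad R(x)=\inf\{t:x\in\pi(U_t)\}.$$
The sets $\pi(U_t)$ are open, invariant and increasing in $t$. Hence $R$ is upper semicontinuous and invariant. Also $0\le R\le\|c\|_\infty$, because $B_\eta\subset U_{\|c\|_\infty+\eta}$. Define
$$C_n=\operatorname{int}\{u\in E:\rho(u)\le R(\pi(u))+1/n\}.$$

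These sets are decreasing, bounded, open, convex and invariant. Their projections are dense. Indeed, if $V\subset X$ is nonempty and open and $t=\inf_VR+1/n$, then $U_t\cap\pi^{-1}(V)$ is a nonempty subset of $C_n$. Thus the $C_n$ are admissible.

**Lemma 5.** *For all $x\in N$ outside a meagre set, $R(x)\le\operatorname{rad}A_x$.*

*Proof.* Fix $\eta>0$. Let $\mathcal S$ be the set of local sections with dense domain. Sums of such sections are defined on the intersection of their domains. The set $O=G\cdot B_\eta$ is open, with fibres $O_x=A_x+(B_\eta)_x$. We define two further operations on $\mathcal S$.

*First operation.* For $g\in\mathcal S$, consider
$$O_g=\{a\in O:\pi(a)\in\operatorname{dom}g,\ \|a-g(\pi(a))\|>R(\pi(a))-\eta\}.$$
This set is open because $R$ is upper semicontinuous.

Its projection is dense. Otherwise, $\rho(g(y))\le R(y)-\eta$ on some nonempty open $V\subset\operatorname{dom}g$. Fix $x\in V$, and shrink $V$ around $x$ so that $R<R(x)+\eta/3$ on $V$. Then
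$$T(g,V,\eta/3)\subset U_{R(x)-\eta/3},$$
contrary to the definition of $R(x)$. By Lemma 1(5), we can therefore choose $\hat g\in\mathcal S$ with values in $O_g$.

*Second operation.* For a finite nonempty $\Phi\subset\mathcal S$ and a rational $t>0$, apply Lemma 1(5) to the open set
$$\{u\in E:\pi(u)\in\operatorname{dom}g\text{ and }\|u-g(\pi(u))\|<t\text{ for all }g\in\Phi\}.$$
Call the resulting section $h_{\Phi,t}$.

Let $\mathcal D\subset\mathcal S$ be the smallest set containing the zero section and closed under sums, rational multiples and these two operations. It is countable; write $\mathcal D=\{g_1,g_2,\dots\}$. The intersection $X_\eta$ of the domains of its elements is comeagre.

Fix $x\in N\cap X_\eta$, and put
$$Z=\overline{\{g(x):g\in\mathcal D\}}\subset E_x,\qquad A'=\{\hat g(x):g\in\mathcal D\}.$$
Then $Z$ is a closed linear subspace. All radii below are computed in $E_x$. Since $A'\subset O_x$, we have $\operatorname{rad}A'\le\operatorname{rad}A_x+\eta$. The first operation and density give
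$$\sup_{a\in A'}\|z-a\|\ge R(x)-\eta\qquad(z\in Z).\tag{6}$$

Choose rationals $t_k>\operatorname{rad}A'$ tending to $\operatorname{rad}A'$. By the second operation, the point
$$z_k=h_{\{\hat g_1,\dots,\hat g_k\},t_k}(x)\in Z$$
is within $t_k$ of $\hat g_1(x),\dots,\hat g_k(x)$. Lemma 4 gives a weak cluster point $z$ with $\sup_{a\in A'}\|z-a\|=\operatorname{rad}A'$. Since $Z$ is weakly closed, $z\in Z$. By (6),
$$R(x)-\eta\le\operatorname{rad}A'\le\operatorname{rad}A_x+\eta.$$
Intersecting the sets $X_{1/m}$, $m\ge1$, proves the lemma. ∎

Remove this meagre set from $N$. The hypothesis on $N$ is unaffected. For each remaining $x$, every sequence $u_n\in(C_n)_x$ satisfies
$$\limsup_n\|u_n-a\|\le R(x)\le\operatorname{rad}A_x\qquad(a\in A_x).$$
Lemma 4 gives property (W). Proposition 3 now provides the required section, and
$$\|f(x)\|\le\rho(f(x))\le R(x)\le\|c\|_\infty.$$

In both cases of Theorem B, minimality forces $X'=X$, since $X$ is then the only dense invariant open set. ∎

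### Proof of Theorem A

The implications (1)⇒(3)⇒(2) are immediate.

Suppose that $\|c\|\le M$ on $G_x$. If $s(\gamma)=r(\gamma')$ for some $\gamma'\in G_x$, then
$$\|c(\gamma)\|=\|c(\gamma\gamma')-L(\gamma)c(\gamma')\|\le(1+\Lambda)M.$$
The orbit $r(G_x)$ is dense by minimality, and $s$ is open, so these $\gamma$ are dense in $G$. Continuity of $c$ gives (3).

Finally, (3)⇒(1) and the norm estimate follow from Theorem B, since bounded subsets of reflexive spaces are relatively weakly compact. ∎

## 5. Semigroup actions: proof of Theorem C

Adjoin an identity $e$ to $\Gamma$, acting trivially and with $I(e,x)=\mathrm{id}$. Give $\Gamma$ the discrete topology. Let $\Lambda\geq 1$ be a common Lipschitz constant for the maps $I(t,x)^{\pm1}$.

The maps $(x,v)\mapsto I(t,x)^{\pm1}v$ are jointly continuous. For the inverse, use
$$\|I(t,x')^{-1}v-I(t,x)^{-1}v\|\le\Lambda\|v-I(t,x')I(t,x)^{-1}v\|.$$

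Put $M=\sup_t\|I(t,x_0)v_0\|$. The cocycle identity gives $\|I(t,t'x_0)0\|\le(1+\Lambda)M$. By density of the orbit of $x_0$,
$$\|I(t,x)0\|\le M':=(1+\Lambda)M\qquad(t\in\Gamma,\ x\in X).\tag{7}$$

**The space of backward orbits.** Define
$$Y=\{((t_n,x_n))_{n\ge1}\in(\Gamma\times X)^{\mathbb N}:x_n=t_{n+1}x_{n+1}\text{ for all }n\},$$
and let $p:Y\to X$ be given by $p(y)=t_1x_1$. The map $j(x)=((e,x),(e,x),\dots)$ is a continuous right inverse of $p$.

The space $Y$ is closed in a countable product of Čech-complete spaces. It is therefore Čech-complete, and hence a Baire space [E, §3.9]. In particular, $Y$ is nonmeagre in itself.

Let $\sigma:Y\to Y$ delete the first pair. Let $\tau_t$ prepend the pair $(t,p(y))$ to $y$. Then $p(\tau_ty)=tp(y)$, and $\tau_t$ is a homeomorphism onto the open set $\{t_1=t\}$, with inverse $\sigma$. Thus $\sigma$ is a local homeomorphism. We use its usual étale groupoid (see [R, §1]):
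$$H=\{(y,m-n,y'):m,n\ge0,\ \sigma^my=\sigma^ny'\}.$$
A basic open subset of $H$ is obtained by fixing $m,n$ and restricting $y,y'$ to open sets.

The sets
$$\tau_{s_1}\cdots\tau_{s_n}(p^{-1}(V))=\{y:t_1=s_1,\dots,t_n=s_n,\ x_n\in V\},\tag{8}$$
with $V\subset X$ nonempty and open, form a base of $Y$. Given $y$, choose $t$ with $tp(y)\in V$. Then $\tau_{s_1}\cdots\tau_{s_n}\tau_ty$ lies in (8) and in the $H$-orbit of $y$. So $H$ is minimal.

**The action on $Y\times F$.** Put $J_0(y)=\mathrm{id}$ and $J_n(y)=I(t_1\cdots t_n,x_n)$. Then
$$J_{n+k}(y)=J_n(y)J_k(\sigma^ny).$$
It follows that letting $(y,m-n,y')$ act by $J_m(y)J_n(y')^{-1}$ gives a well-defined continuous affine action of $H$ on $Y\times F$.

The linear part of this action is bounded by $\Lambda^2$, and is isometric in case (a). By (7), its cocycle is bounded by $(1+\Lambda^2)M'$. Theorem A gives an equivariant continuous map $f:Y\to F$. In particular,
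$$f(\tau_ty)=I(t,p(y))f(y).\tag{9}$$

**Descent to $X$.** Suppose that $p(y)=p(y')=x$, and let $\varepsilon>0$. Choose a set (8) whose image under $f$ has diameter less than $\varepsilon$, and choose $t$ with $tx\in V$. The map $\tau_{s_1}\cdots\tau_{s_n}\tau_t$ sends both $y$ and $y'$ into that set. By (9),
$$\|I(s_1\cdots s_nt,x)f(y)-I(s_1\cdots s_nt,x)f(y')\|<\varepsilon.$$
Hence $\|f(y)-f(y')\|<\Lambda\varepsilon$. Since $\varepsilon$ is arbitrary, $f(y)=f(y')$.

The continuous map $\varphi=f\circ j$ therefore satisfies $f=\varphi\circ p$. Equation (9) becomes $\varphi(tx)=I(t,x)\varphi(x)$. ∎

## 6. Sharpness

Some hypothesis on the fibres is needed even when $X$ is a point. For the shift action of $\mathbb Z$ on the zero-sum subspace of $\ell^1(\mathbb Z)$, the bounded cocycle $n\mapsto\delta_0-\delta_n$ is not a coboundary.

The next example shows that a dense set of reflexive fibres, even one of full measure, is not enough.

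**Proposition 6.** *There are a minimal étale equivalence relation $G$ on a Cantor set, an invariant probability measure $\mu$ of full support, a Banach bundle with separable fibres and isometric $G$-action, and a bounded continuous cocycle $c$, such that $\mu$-almost every fibre is reflexive but $c$ is not a continuous coboundary.*

*Proof.* Let $X=\prod_{n\ge1}\{0,\dots,2^n-1\}$, and let $\mu$ be the product of the uniform measures. Put
$$G_{(n)}=\{(x,y):x_k=y_k\text{ for all }k>n\}.$$
The tail equivalence relation $G=\bigcup_nG_{(n)}$, with the inductive limit topology, is minimal and étale and preserves $\mu$.

Define finite-dimensional normed spaces by
$$F_0=\{0\},\qquad H_n=F_{n-1}\oplus_\infty\mathbb R,\qquad F_n=F_{n-1}\oplus_2H_n.$$
Define affine isometric embeddings $\phi_{n,i}:F_{n-1}\to F_n$ by
$$\phi_{n,0}(v)=(0,(v,1)),\qquad \phi_{n,i}(v)=(v,0)\quad(0<i<2^n).$$
They map the closed unit ball into the closed unit ball. Let $\lambda_{n,i}$ be their linear parts.

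Let $E_x$ be the completed inductive limit of the $F_n$ along the maps $\lambda_{n,x_n}$, with canonical isometries $\iota_{n,x}:F_n\to E_x$. Consider the sections $x\mapsto\iota_{n,x}v(x)$, where $n\ge0$ and $v:X\to F_n$ is locally constant. They form a vector space, have continuous norms, and are dense in every fibre. They therefore define a Banach bundle [FD, II.13.18].

Since $\sum2^{-n}<\infty$, almost every $x$ has only finitely many zero coordinates. For such $x$ and large $k$,
$$E_x\cong F_k\oplus_2\Big(\bigoplus_{n>k}H_n\Big)_{\ell^2},$$
which is reflexive.

Put $b_n(x)=\phi_{n,x_n}\circ\cdots\circ\phi_{1,x_1}(0)$, so that $\|b_n(x)\|\le1$. For $(x,y)\in G_{(n)}$, define
$$L(x,y)\iota_{k,y}=\iota_{k,x}\quad(k\ge n),\qquad c(x,y)=\iota_{n,x}\big(b_n(y)-b_n(x)\big).$$
These formulas are compatible with increasing $n$. They define a continuous isometric action and a continuous cocycle with $\|c\|_\infty\le2$.

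Suppose that $c=\partial f$ with $f$ continuous. By approximating $f$ at one point, we find a cylinder specified by the first $n$ coordinates, and $v\in F_n$, such that $\|f(x)-\iota_{n,x}v\|<1/2$ on that cylinder.

Choose $x,y$ in the cylinder that differ only in coordinate $n+1$, with $x_{n+1}=0$ and $y_{n+1}=1$. Put $w=v+b_n(x)=v+b_n(y)$. Then
$$\iota_{n,x}v-L(x,y)\iota_{n,y}v-c(x,y)=\iota_{n+1,x}\big(\phi_{n+1,0}(w)-\phi_{n+1,1}(w)\big).$$
The left side has norm less than $1$, because $c=\partial f$. The right side has norm $\|(-w,(w,1))\|\ge1$. This is a contradiction. ∎

**The norm estimate is optimal.** Let $\mathbb Z/n$, $n\geq2$, act by cyclic shifts on the zero-sum subspace of $\ell_\infty^n$. The cocycle $c(k)=e_0-e_k$ has $\|c\|_\infty=1$. The unique solution of $c=\partial f$ is $f=e_0-\frac1n(1,\dots,1)$, which has norm $1-1/n$. So the constant $1$ in Theorem A cannot be lowered.

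**Without minimality, one cannot take $X'=X$.** Let $\mathbb Z$ act by translation on its one-point compactification, with trivial scalar coefficients. The cocycle $\partial\mathbf 1_{\mathbb N}$ is bounded and continuous. Every solution equals $\mathbf 1_{\mathbb N}$ plus a constant on $\mathbb Z$, and so is discontinuous at infinity.
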